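\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Span}[1]{\langle #1\rangle}

\begin{document}

\title[Schubert problems over finite fields]{Schubert Problems That Cannot Be Solved over Large Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sottile asked over which finite fields an enumerative problem can have all of its solutions rational, and whether it suffices for the projective line to have more points than the problem has solutions. We show that this fails in the Schubert calculus of flag manifolds, by almost a square. We construct Schubert problems with $D$ solutions that cannot be solved over any field of odd order at most $cD^2/(\log D)^{44}$. Each of them can be solved over the real numbers and over every sufficiently large finite field of odd order. The proof describes all transverse instances of these problems, however special the flags, and reduces their rationality to a double character sum.
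\end{abstract}

\maketitle

\section{Introduction}

The number of solutions to a Schubert problem does not depend on the ground field, but the number of rational solutions does. Fulton \cite[\S7.2]{F1} asked how many solutions of an enumerative problem can be real. Sottile \cite{S} showed that all of them can, for every Schubert problem of lines. He also posed the question for other fields. Following him, we say that a problem can be \emph{solved} over $k$ if there are flags over $k$ whose Schubert varieties meet transversally, in points that are all $k$-rational.

In \cite[\S7]{S}, Sottile treated two families of problems explicitly. In both, a problem with $D$ solutions can be solved over $\F_q$ as soon as $q\geq D-1$, and he asked whether this holds more generally. Vakil \cite{V} later showed that every Schubert problem on a Grassmannian can be solved over $\mathbf R$, over the $p$-adic fields, and over suitable finite fields of each characteristic. Hodges and Yin \cite{HY} recently proved that general Schubert varieties in a manifold of flags in a vector space meet transversally in every characteristic. Hence each Schubert problem on such a manifold can be solved over some finite field of each characteristic. These results do not say how large the field must be.

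We show that it may have to be far larger than the number of solutions. In \S2 we define a Schubert problem $\Pi(m,t)$ on a manifold of seven-step flags, for all integers $m,t\geq2$.

\medskip
\noindent{\bf Theorem A.} {\em
There is a constant $c>0$ and there are problems $\Pi(m,t)$, with arbitrarily large numbers $D$ of solutions, that cannot be solved over any finite field of odd order
$$
q\ \leq\ c\,\frac{D^2}{(\log D)^{44}}.
$$}

In a slightly smaller range, nearly half of the solutions must be irrational.

\medskip
\noindent{\bf Theorem B.} {\em
Let $0<\varepsilon<1$. There are problems $\Pi(m,t)$, with arbitrarily large numbers $D$ of solutions, such that every transverse instance over a finite field of odd order $q\leq D^{2-\varepsilon}$ has at most $(\frac12+\varepsilon)D$ rational solutions.}
\medskip

Outside the Schubert calculus, a problem may fail over infinitely many finite fields for a simple reason. The nine flexes of a smooth plane cubic, for example, are all rational only if the field contains the cube roots of unity. There is no obstruction of that kind here.

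\medskip
\noindent{\bf Theorem C.} {\em
Each problem $\Pi(m,t)$ can be solved over $\mathbf R$, and over all but finitely many finite fields of odd order.}
\medskip

The problem $\Pi(m,t)$ is a tower of smaller ones. Two independent subproblems select $m$ points on a projective line and a finite set of points on a fixed Grassmannian. Each pair of selected points determines four lines in $\Pp^3$, and the last step asks for their two transversals. Towers of Schubert problems have been used to factor intersection numbers \cite{R} and to produce imprimitive Galois groups \cite{SWY}. Our first subproblem is Sottile's second family \cite[\S7.2]{S}.

The main difficulty is that a transverse instance need not be general. In an arbitrary tower, one may be able to specialize the flags until the last step splits, or no longer depends on the earlier choices, while keeping transversality. We prevent this with two further steps, each having a single solution. They do not change the number of solutions, but they put the relevant subspaces into one normal form in \emph{every} instance with finitely many solutions. Rationality is then governed by the quadratic character of one fixed polynomial on a product of two sets. We estimate the resulting sum using Weil's bound and the moment method of Davenport and Erd\H os \cite{DE} and Karatsuba \cite{Ka}.

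These two steps are the reason that we work with flags. We do not decide Sottile's question for Grassmannians, or for lines. Nor do we settle whether every Schubert problem on a flag manifold can be solved over $\mathbf R$.

In \S3 we deduce Theorems A, B and C from a structure theorem and an estimate. These are proved in \S4 and \S5. We close with some questions in \S6.

\section{Preliminaries}

Let $k$ be a field of characteristic different from $2$. Dimensions of subspaces are vector space dimensions. Points and solutions are taken over an algebraic closure of $k$, unless they are called rational.

\subsection{Schubert problems}
Fix a partial flag $K_\bullet$ in a vector space $E$. Let $r_{ij}=\dim(F^0_i\cap K_j)$ for some partial flag $F^0_\bullet$. The flags $F_\bullet$ of the same type as $F_\bullet^0$ with $\dim(F_i\cap K_j)\geq r_{ij}$ for all $i,j$ form a Schubert variety. A table $(r_{ij})$, bordered by the entries for $0$ and $E$, arises in this way exactly when all $r_{ij}-r_{i-1,j}-r_{i,j-1}+r_{i-1,j-1}$ are nonnegative.

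A \emph{Schubert problem} is a list of such conditions whose codimensions add up to the dimension of the flag manifold. Its intersection number $D$ is independent of $k$. An \emph{instance} is a choice of the reference flags. It is \emph{transverse} exactly when it has $D$ distinct solutions and no others.

\subsection{Selectors}\label{selectors}
Let $j,c,u$ be positive integers, and let $Q\subset U$ be vector spaces with $\dim Q=j+c$ and $\dim U/Q=u$. Set
$$
Y=\{T\in\Gr(j+1,U)\mid \dim (T\cap Q)\geq j\}.
$$
Index Schubert varieties by dimension. Then $Y$ has diagram $\mu=(c+u-1,c,\ldots,c)$, with $j$ rows of length $c$. Its dimension is $d=jc+c+u-1$, and its degree is the number $f^\mu$ of standard Young tableaux of shape $\mu$.

Choose any $d$ linear forms in the Pl\"ucker coordinates of $T$. Let $Z$ be the set of pairs $\Lambda\subset T$ with $\Lambda\in\Gr(j,Q)$ and $T\in \Gr(j+1,U)$ such that all these forms vanish at $T$. We call $Z$ a \emph{selector of type} $(j,c,u)$, and $\Lambda$ the \emph{output} of the point $(\Lambda,T)$. The next lemma says that the outputs of a finite selector are spread out.

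\subsection{Lemma}\label{spread}
{\em A selector $Z$ is nonempty. If it is finite, then it has at most $f^\mu$ points, and any nonzero form of degree $e$ on $\Gr(j,Q)$ vanishes at the outputs of at most
$$
\frac{e\,jc}{u}\,f^\mu
$$
of them.}
\medskip

\noindent{\bf Proof:}
The image of $Z$ in $Y$ is cut out by $\dim Y$ linear forms, so it is nonempty. Suppose $Z$ is finite. A subspace $T\subset Q$ contains infinitely many $\Lambda$, so $Z$ maps injectively into $Y^\circ=\{T\in Y\mid T\not\subset Q\}$. A finite linear section of a projective variety of pure dimension has at most as many points as the degree of the variety \cite[Example 12.3.1]{F2}. Thus $|Z|\leq f^\mu$.

The complement of $Y^\circ$ has codimension $u+j\geq2$ in $Y$, and $T\mapsto T\cap Q$ is a smooth surjection $Y^\circ\to\Gr(j,Q)$. The closure of the preimage of a Schubert divisor is a Schubert variety whose diagram $\mu'$ is $\mu$ with the last box of its last row removed. Hence the closure of the pullback of a divisor of degree $e$ has degree $ef^{\mu'}$. It contains at most that many points of $Z$. By the hook length formula,
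$$
\frac{f^{\mu'}}{f^\mu}=\frac{jc}{d}\cdot\frac{u+j}{u+j-1}\leq\frac{jc}{u},
$$
since $d\geq u+j$. \qed

\subsection{A family of problems of four lines}\label{family}
Let $W=(k^3)^4$, with projections $\pi_i=(\alpha_i,\beta_i,h_i)\colon W\to k^3$ for $1\leq i\leq4$. Embed $k^3$ diagonally in $W$, and let $\ell=\Span{e_1,e_2}\subset k^3$. The ten forms
$$
\alpha_i-\alpha_4,\quad \beta_i-\beta_4\quad(i\leq3),\qquad h_1,\ h_2,\ h_3,\ h_4
$$
are coordinates on $W/\ell$. Let $G=\Gr(3,W/\ell)$, which has dimension $21$. We regard its points as $5$-dimensional subspaces $\lambda$ of $W$ containing $\ell$.

For $a\in\Pp(\ell)$ and $\lambda\in G$, let $\mathcal X(a,\lambda)$ be the set of $3$-dimensional subspaces $x$ with $a\subset x\subset\lambda$ on which none of the $\pi_i$ is injective.

All points of $\Pp(\ell)$ but one have the form $a_\tau=\Span{e_2-\tau e_1}$. Put $y_i=\alpha_i+\tau\beta_i$. Given a basis $v_1,v_2,v_3$ of $\lambda/\ell$, define
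$$
g_{ij}=\bigl((y_i-y_j)\wedge h_i\wedge h_j\bigr)(v_1,v_2,v_3),
\qquad
\Delta(\tau,\lambda)=\det(g_{ij})_{1\leq i,j\leq4}.
$$
The matrix $(g_{ij})$ is symmetric with zero diagonal. The polynomial $\Delta$ is homogeneous of degree $4$ in the Pl\"ucker coordinates of $\lambda/\ell$, so a change of basis multiplies it by a fourth power. It has degree at most $4$ in $\tau$, and we write $\Delta_\lambda$ for the corresponding binary quartic form.

The following is the classical criterion for the transversals to four lines.

\subsection{Lemma}\label{four}
{\em The set $\mathcal X(a,\lambda)$ is nonempty, and has at most two points if it is finite. The set $\mathcal X(a_\tau,\lambda)$ has exactly two points if and only if $\Delta(\tau,\lambda)\neq0$. In that case, if $\tau$ and $\lambda$ are rational, then both points are rational when $\Delta(\tau,\lambda)$ is a square in $k$, and neither is otherwise.}
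\medskip

\noindent{\bf Proof:}
Let $\omega_i$ be the determinant of the map $\lambda/a\to k^3/a$ induced by $\pi_i$. It is a $2$-form on the $4$-dimensional space $\lambda/a$. The wedge product is a nondegenerate symmetric pairing on the $6$-dimensional space of $2$-forms, with determinant $-1$ modulo squares. Planes $x/a$ correspond to isotropic lines $\Span\eta$, where $\eta$ is the product of two linear forms defining $x/a$. The map $\pi_i$ fails to be injective on $x$ exactly when $\omega_i\wedge\eta=0$.

So $\mathcal X(a,\lambda)$ is the set of isotropic lines in $R=\Span{\omega_1,\ldots,\omega_4}^\perp$, a space of dimension at least $2$. This proves the first assertion. There are exactly two such lines when $R$ is a nondegenerate plane, that is, when the Gram determinant $\Gamma$ of the $\omega_i$ is nonzero. The determinant of $R$ is then $-\Gamma$ modulo squares, so $R$ has a rational isotropic line, and then two, exactly when $\Gamma$ is a square.

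For $a=a_\tau$ we may take $\omega_i=y_i\wedge h_i$. Then
$$
\omega_i\wedge\omega_j=y_i\wedge(y_i-y_j)\wedge h_i\wedge h_j .
$$
On the basis of $\lambda/a$ formed by $e_1$ and lifts of $v_1,v_2,v_3$, this takes the value $g_{ij}$. Hence $\Gamma=\Delta(\tau,\lambda)$. \qed

\subsection{Lemma}\label{heron}
{\em
\begin{enumerate}
\item The discriminant of $\Delta_\lambda$ is a nonzero form of degree $24$ on $G$.
\item The resultant of $\Delta_\lambda$ with any fixed nonzero binary quartic is a nonzero form of degree $16$ on $G$.
\item There is a rational point $\lambda_0\in G$ with $\Delta(\tau,\lambda_0)=1$ for all $\tau$.
\end{enumerate}}
\medskip

\noindent{\bf Proof:}
Let $p_1,p_2,p_3$ be polynomials in $\tau$ of degree at most $1$. Define $\lambda/\ell$ by requiring $h_1,h_2,h_3$ to restrict to coordinates on it, with $h_4=h_1+h_2+h_3$ and, identically in $\tau$,
\begin{align*}
y_1-y_4&=(p_1-p_3)h_2+p_1h_3,\\
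y_2-y_4&=p_2h_1,\\
y_3-y_4&=(p_2-p_3)h_1+(p_1+p_2-p_3)h_2 .
\end{align*}
In the basis dual to $h_1,h_2,h_3$ we find $g_{12}=g_{34}=p_1$, $g_{13}=g_{24}=p_2$ and $g_{14}=g_{23}=p_3$. Therefore
$$
\Delta=(p_1+p_2+p_3)(p_1+p_2-p_3)(p_1-p_2+p_3)(p_1-p_2-p_3).
$$
The choice $(p_1,p_2,p_3)=(1,0,0)$ gives (3). Over the algebraic closure, take $(\tau-b,1,\gamma)$ with $\gamma\neq0,\pm1$. Then $\Delta$ has the four distinct roots $b\pm1\pm\gamma$, and for suitable $b$ they avoid any given finite set. So the forms in (1) and (2) are nonzero. They have degrees $6$ and $4$ in the coefficients of $\Delta_\lambda$, hence degrees $24$ and $16$ on $G$. \qed

\subsection{The problems $\Pi(m,t)$}\label{problem}
Let $m,t\geq2$. Put $\kappa=m+3$, and let $E$ have dimension $\kappa+t+17$. The unknown is a flag
$$
B\subset S\subset A\subset X\subset\Lambda\subset T\subset V\subset E .
$$
The reference data include a flag $K_0\subset K_1\subset K_2\subset P$ and four subspaces $L_1,\ldots,L_4$. In the following table, the first column and the last row give the dimensions of these subspaces. Every other entry is the least dimension allowed for the corresponding intersection.
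$$
\begin{array}{c|c|cccc|c}
 &\dim&K_0&K_1&K_2&P&L_i\\ \hline
B&4&3&3&3&4&1\\
S&\kappa+1&\kappa-1&\kappa&\kappa&\kappa+1&1\\
A&\kappa+2&\kappa&\kappa+1&\kappa+1&\kappa+2&1\\
X&\kappa+4&\kappa&\kappa+1&\kappa+1&\kappa+4&2\\
\Lambda&\kappa+6&\kappa&\kappa+2&\kappa+2&\kappa+6&3\\
T&\kappa+7&\kappa&\kappa+2&\kappa+2&\kappa+6&4\\
V&\kappa+t+13&\kappa&\kappa+2&\kappa+3&\kappa+13&t+10\\ \hline
E&\kappa+t+17&\kappa&\kappa+2&\kappa+3&\kappa+17&t+13
\end{array}
$$
In addition, $S$ must have nonzero intersection with each of $m+1$ subspaces $J_r$ of codimension $\kappa+1$, and $T$ must have nonzero intersection with each of $t+27$ subspaces $J'_r$ of codimension $\kappa+7$. These conditions are Schubert divisors.

The conditions from $K_0\subset K_1\subset K_2\subset P$ define a Schubert variety of dimension $5\kappa+5t+69$. Those from each $L_i$ define one of codimension $\kappa+t+11$. Since
$$
4(\kappa+t+11)+(m+1)+(t+27)=5\kappa+5t+69,
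$$
this is a Schubert problem, which we call $\Pi(m,t)$.

Let $f_t$ be the number of standard tableaux of shape $(t+6,7,7,7)$. Such a tableau is determined by its entries below the first row, so $f_t\leq(t+27)^{21}$.

Call an instance \emph{framed} if only finitely many $V$ satisfy row $V$ of the table, and only finitely many pairs $B\subset V$ satisfy rows $B$ and $V$. This does not involve the subspaces $J_r$ and $J'_r$.

\section{Main Results}

The following description of the solutions is proved in \S4.

\medskip
\noindent{\bf Theorem D.} {\em
\begin{enumerate}
\item Framed instances of $\Pi(m,t)$ exist over $k$. Every instance with finitely many solutions is framed.
\item A framed instance over $k$ determines a selector $Z_1$ of type $(1,1,m)$ with outputs $a(\sigma)\in\Pp(\ell)$, and a selector $Z_2$ of type $(3,7,t)$ with outputs $\lambda(\theta)\in G$. Both are defined over $k$. The solutions correspond bijectively to the triples
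$$
(\sigma,\theta,x),\qquad \sigma\in Z_1,\quad\theta\in Z_2,\quad x\in\mathcal X(a(\sigma),\lambda(\theta)),
$$
and rational solutions correspond to rational triples. The linear forms defining $Z_1$ and $Z_2$ come from the $J_r$ and the $J'_r$, respectively. By changing only these subspaces, they can be made the equations of any Schubert divisors.
\item The intersection number of $\Pi(m,t)$ is $D=2mf_t$.
\end{enumerate}}
\medskip

From this we derive, in \S5, an estimate for the number of rational solutions.

\medskip
\noindent{\bf Theorem E.} {\em
Let $q$ be an odd prime power and $s$ a positive integer, and suppose that $t\geq4000\,s\,q^{1/(2s)}$. In any transverse instance of $\Pi(m,t)$ over $\F_q$, the proportion of solutions that are rational is at most
$$
\frac12+\frac12\left(\frac{9s\sqrt q}{m}\right)^{1/(2s)}+\frac1m .
$$}

\subsection{Proof of Theorem A}
Given $N\geq3$, put
$$
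s=\lceil\tfrac12\log_2N\rceil,\qquad t=8000s,\qquad m=\lceil18s\sqrt N\,\rceil .
$$
If $q\leq N$, then $q^{1/(2s)}\leq2$, so Theorem E applies. Since $2^{-z}\leq1-z/2$ for $0\leq z\leq1$, the proportion of rational solutions is at most
$$
\frac12+\frac12\cdot2^{-1/(2s)}+\frac1m\ \leq\ 1-\frac1{8s}+\frac1m\ <\ 1 .
$$
Thus $\Pi(m,t)$ cannot be solved over any field of odd order at most $N$. By Theorem D,
$$
\sqrt N\ \leq\ D\ \leq\ 2m(t+27)^{21}\ \leq\ C\sqrt N(\log N)^{22}
$$
for an absolute constant $C$. The first inequality gives $\log N\leq2\log D$, and the last then gives $N\geq cD^2/(\log D)^{44}$. \qed

\subsection{Proof of Theorem B}
Fix $s$ so large that $(\frac12+\frac{21}{2s})(2-\varepsilon)<1$. For large $N$, put
$$
t=\lceil4000\,s\,N^{1/(2s)}\rceil,\qquad m=\lceil9s\,\varepsilon^{-2s}\sqrt N\,\rceil .
$$
For odd $q\leq N$, Theorem E bounds the proportion of rational solutions by $\frac12+\frac\varepsilon2+\frac1m\leq\frac12+\varepsilon$. As $N\to\infty$, the number $D$ tends to infinity and is $O(N^{1/2+21/(2s)})$. Hence $D^{2-\varepsilon}\leq N$ for large $N$. \qed

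\subsection{Proof of Theorem C}
We use Vakil's theorem \cite[\S2]{V}: every Schubert problem on a Grassmannian can be solved over any field satisfying the implicit function theorem. This includes $\mathbf R$ and all complete discretely valued fields. Let $k$ be one of these, of characteristic different from $2$, and fix a framed instance over $k$.

A selector defined by Schubert divisors comes from a Schubert problem on a Grassmannian, namely the intersection of those divisors with the variety $Y$ of \S\ref{selectors}. The choices of divisors for which this intersection is transverse and rational form a nonempty open set in the topology of $k$. This set is Zariski dense. The intersection of $Y$ with $\dim Y$ general divisors avoids any given proper closed subset of $Y$ \cite{Kl}. So we may arrange that $Z_1$ consists of $m$ rational points and $Z_2$ of $f_t$ rational points, with outputs in any prescribed dense Zariski open subsets of $\Pp(\ell)$ and $G$.

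Let $\lambda_0$ be as in Lemma~\ref{heron}(3). Choose a one-parameter subgroup of $GL(W/\ell)$ that contracts an open cell of $G$ to $\lambda_0$, and take the outputs of $Z_2$ in that cell. Extend the subgroup to the ambient space $U$ of the selector, and use it to translate the divisors defining $Z_2$. This moves all outputs of $Z_2$ as close to $\lambda_0$ as we wish. In the same way, move all outputs of $Z_1$ close to $a_0$. By Theorem~D(2), this changes only the $J_r$ and $J'_r$. Now $\Delta$ is close to $1$, and so is a nonzero square, at every pair of outputs. By Lemma~\ref{four}, there are exactly $2mf_t$ solutions, all rational. Thus $\Pi(m,t)$ can be solved over $k$.

For finite fields, let $\mathcal W$ be the scheme over $\mathbf Z$ that parameterizes a transverse instance together with an ordering of its solutions. It is \'etale over a product of flag manifolds, hence smooth. Let $F$ be $\mathbf Q$ or $\F_p$ with $p$ odd. We have shown that $\mathcal W$ has a point over $F((z))$. Since $F$ is algebraically closed in $F((z))$, the component of $\mathcal W_F$ containing this point is geometrically irreducible.

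For $F=\mathbf Q$, this component remains geometrically irreducible modulo all but finitely many primes. The Lang--Weil estimate \cite{LW} gives $\mathcal W(\F_q)\neq\emptyset$ for all large $q$ not divisible by the exceptional primes. For each odd exceptional prime $p$, the same estimate applies to the component over $\F_p$. \qed

\section{The Structure of the Solutions}

We prove Theorem D, working from the outer steps of the flag inward.

\subsection{Lemma}\label{top}
{\em Suppose that only finitely many $V$ satisfy row $V$. Then exactly one does. It is rational, and $V=K_2\oplus(L_i\cap V)$ for each $i$.}
\medskip

\noindent{\bf Proof:}
Row $V$ says that $K_2\subset V$ and that $V+L_i\neq E$ for each $i$. The condition on $V\cap P$ is automatic. Let $N_i\subset E^*$ be the annihilator of $K_2+L_i$. It is nonzero, because $\dim K_2+\dim L_i=\dim E-1$. The conditions say that $V^\perp$ is a $4$-dimensional subspace of $K_2^\perp$ containing a nonzero vector $\nu_i\in N_i$ for each $i$.

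Since $\dim K_2^\perp>4$, a linearly dependent choice of the $\nu_i$ would give infinitely many $V$. So every choice is independent. In particular, $N_1\cap\Span{\nu_2,\nu_3,\nu_4}=0$, and distinct lines in $N_1$ give distinct $V$. Hence $N_1$ is a line, and likewise every $N_i$ is a line. Thus each $K_2\oplus L_i$ is a hyperplane, and $V$ is the intersection of these four hyperplanes. The last assertion follows from $K_2\subset V\subset K_2\oplus L_i$. \qed

\subsection{Lemma}\label{bottom}
{\em In a framed instance, exactly one pair $B\subset V$ satisfies rows $B$ and $V$. It is rational, $\dim(K_0+B)=\kappa+1$, and $B\not\subset K_2$. Each $L_i\cap(K_0+B)$ is a line. Moreover, there is an isomorphism over $k$,
$$
(P\cap V)/(K_0+B)\ \cong\ W,
$$
taking the image of $K_1$ to $\ell$ and the image of $L_i\cap P\cap V$ to $\ker\pi_i$.}
\medskip

\noindent{\bf Proof:}
Put $H=(P\cap V)/K_0$, so that $\dim H\geq13$. Since $K_2\subset P$, Lemma~\ref{top} gives
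$$
P\cap V=K_2\oplus(L_i\cap P\cap V).
$$
Thus the image $H_i$ of $L_i\cap P\cap V$ in $H$ is a complement to $K_2/K_0$. It has codimension $3$, so $I=H_1\cap\cdots\cap H_4$ has dimension at least $\dim H-12\geq1$.

Row $B$ says that $B\subset P\cap V$, that the image of $B$ in $H$ has dimension at most $1$, and that $B\cap L_i\neq0$ for each $i$. As $L_i\cap K_0=0$, the image of $B$ is a line in $I$. Conversely, a nonzero $z\in I$ has a unique lift $l_i\in L_i$ for each $i$. Every $4$-dimensional subspace of $K_0+\Span{l_1}$ containing $l_1,\ldots,l_4$ satisfies row $B$.

There are only finitely many $B$, and $\dim(K_0+\Span{l_1})>4$. So $I$ is a line, the $l_i$ are independent, and $B=\Span{l_1,\ldots,l_4}$. It follows that $\dim H=13$, and that $K_0+B$ is the preimage of $I$. This proves all but the last assertion.

The four projections $H\to K_2/K_0$ along the $H_i$ have common kernel $I$. They define an injection $H/I\to(K_2/K_0)^4$ between spaces of dimension $12$, which restricts to the diagonal on $K_2/K_0$. To finish, choose a basis $e_1,e_2,e_3$ of $K_2/K_0$ such that $e_1,e_2$ span $K_1/K_0$. \qed

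\subsection{Proof of Theorem D, part 2}
Fix a framed instance, with $B$ and $V$ as in Lemma~\ref{bottom}. We claim that a flag with these outer steps satisfies the table if and only if
\begin{enumerate}
\item[(a)] $K_0+B\subset A\subset K_1+B$,
\item[(b)] $K_1+B\subset\Lambda\subset P\cap V$, and
\item[(c)] no $\pi_i$ is injective on $x=X/(K_0+B)$.
\end{enumerate}

Row $A$ gives $K_0\subset A$ and $\dim(A\cap K_1)\geq\kappa+1$. As $B\not\subset K_1$, we get $A=(A\cap K_1)+B$, and so (a) holds. Conversely, $K_1$ is a hyperplane in $K_1+B$, so (a) implies row $A$. Row $S$ follows, because $S$ is a hyperplane in $A$ containing $B$.

Row $\Lambda$ gives (b). Conversely, (b) implies rows $\Lambda$ and $T$, since $L_i\cap V$ has codimension $\kappa+3$ in $V$.

Given (a) and (b), the only remaining condition is $\dim(X\cap L_i)\geq2$. The space $X\cap L_i$ maps onto $x\cap\ker\pi_i$, with kernel the line $L_i\cap(K_0+B)$. So this condition is (c), which proves the claim.

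The condition imposed by $J_r$ is the vanishing of a linear form in the Pl\"ucker coordinates of $S$. It restricts to a linear form, possibly zero, on the Grassmannian of subspaces between $B$ and $K_1+B$. Let $U_1$ be the dual of $(K_1+B)/B$, which has dimension $m+2$. Let $Q_1=\ell^*\subset U_1$ be the annihilator of $(K_0+B)/B$. Under (a), the annihilators $A^\perp\subset S^\perp$ have dimensions $1$ and $2$, and $A^\perp\subset Q_1$. So the admissible pairs $S\subset A$ form a selector $Z_1$ of type $(1,1,m)$. Identifying $\Pp(\ell^*)$ with $\Pp(\ell)$, its output is $a=A/(K_0+B)$.

Similarly, let $U_2=V/(K_1+B)$, which has dimension $t+10$, and let $Q_2=(P\cap V)/(K_1+B)=W/\ell$. By (b), the admissible pairs $\Lambda\subset T$ form a selector $Z_2$ of type $(3,7,t)$, with linear forms given by the $J'_r$. Its output is $\lambda=\Lambda/(K_0+B)$. Finally, (c) says that $x\in\mathcal X(a,\lambda)$. All these identifications are defined over $k$.

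A Schubert divisor on $\Gr(4,U_2)$ is defined by a subspace of codimension $4$ in $U_2$. To obtain it, take for $J'_r$ the sum of an isomorphic lift of that subspace to $V$ and a complement to $V$ in $E$. The same construction works for the $J_r$. \qed

\subsection{Proof of Theorem D, part 1}
Take a vector space $K_0$ of dimension $\kappa$, with independent vectors $w_1,\ldots,w_4$, and put
$$
E=K_0\oplus W\oplus\Span z\oplus k^t\oplus k^4,\qquad P=K_0\oplus W\oplus\Span z\oplus k^4 .
$$
Let $K_1=K_0\oplus\ell$ and $K_2=K_0\oplus k^3$, where $k^3\subset W$ is the diagonal. Let
$$
L_i=\ker\pi_i\oplus\Span{z+w_i}\oplus k^t\oplus C_i,
$$
where $C_i$ is the $i$th coordinate hyperplane of $k^4$. In the notation of the two proofs above, the $N_i$ are independent lines, $I$ is a line, and the vectors $l_i=z+w_i$ are independent. So this instance is framed.

Let $\mathcal T$ be the variety of all instances, and let $\mathcal Y$ be the variety of pairs consisting of an instance and a solution. Let $\mathcal Y'$ be the variety of pairs consisting of an instance and a subspace $V$ satisfying row $V$. Define $\mathcal Y''$ likewise, using flags $B\subset V$ satisfying rows $B$ and $V$. All three are projective. By upper semicontinuity of fibre dimension, the framed instances form an open subset $\mathcal T^\circ\subset\mathcal T$, and we have just seen that it is nonempty.

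The variety $\mathcal Y'$ is a fibre bundle over the Grassmannian of all $V$, with fibre a product of Schubert varieties. So it is irreducible. The same argument applies to $\mathcal Y''$. By part 2 and Lemmas~\ref{spread} and~\ref{four}, every framed instance has a solution. By Lemmas~\ref{top} and~\ref{bottom}, exactly one point of $\mathcal Y'$ and one of $\mathcal Y''$ lie over each framed instance. Hence the closed images of $\mathcal Y$ in $\mathcal Y'$ and in $\mathcal Y''$ contain the nonempty open sets lying over $\mathcal T^\circ$. Both maps are therefore surjective.

Thus in any instance, every $V$ satisfying row $V$ extends to a solution, and so does every pair $B\subset V$ satisfying rows $B$ and $V$. If there are finitely many solutions, the instance is framed. \qed

\subsection{Proof of Theorem D, part 3}
Take a general instance over $\mathbf C$. It is framed, and the Schubert divisors defining its selectors are general. By Kleiman's theorem \cite{Kl}, the instance is transverse, and $Z_1$ has $f^{(m,1)}=m$ points, with outputs of the form $a_\tau$. For each of these $\tau$, the form $\Delta(\tau,\cdot)$ on $G$ is nonzero, by Lemma~\ref{heron}(3). The $J'_r$ are independent of the $J_r$, so $Z_2$ has $f_t$ points whose outputs avoid the zeros of these $m$ forms. By Lemma~\ref{four}, there are $2mf_t$ solutions. \qed

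\section{Counting Rational Solutions}

We prove Theorem E. Let $\chi$ be the quadratic character of $\F_q$. We use Weil's bound \cite[Theorem 5.41]{LN}: if $F\in\F_q[\tau]$ has degree at most $n$ and is not a constant times a square, then
$$
\Bigl|\sum_{\tau\in\F_q}\chi(F(\tau))\Bigr|\leq(n-1)\sqrt q .
$$

Fix a transverse instance of $\Pi(m,t)$ over $\F_q$, and write $f=f_t$. By Theorem D and Lemmas~\ref{spread} and~\ref{four}, we have $|Z_1|\leq m$ and $|Z_2|\leq f$, and each pair in $Z_1\times Z_2$ gives at most two solutions. There are $2mf$ solutions, so equality holds throughout. Lemma~\ref{spread} with $j=c=e=1$ shows that the outputs of $Z_1$ are distinct. With $(j,c,u)=(3,7,t)$ it gives
\begin{equation}\label{Z2}
\#\{\theta\in Z_2\mid \Phi(\lambda(\theta))=0\}\ \leq\ \frac{21e}{t}\,f
\end{equation}
for every nonzero form $\Phi$ of degree $e$ on $G$.

Write $\Delta_\theta$ for $\Delta_{\lambda(\theta)}$, computed in a rational basis when $\theta$ is rational. For $\tau\in\F_q$, set
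$$
\varphi(\tau)=\frac1f\sum_{\theta\in Z_2(\F_q)}\chi\bigl(\Delta(\tau,\lambda(\theta))\bigr).
$$

\subsection{Lemma}\label{moment}
{\em If $t\geq4000\,s\,q^{1/(2s)}$, then $\sum_{\tau\in\F_q}\varphi(\tau)^{2s}\leq9s\sqrt q$.}
\medskip

\noindent{\bf Proof:}
Consider tuples $(\theta_1,\ldots,\theta_{2s})\in Z_2^{2s}$. Call an index $i$ \emph{bad} if $\Delta_{\theta_i}$ has zero discriminant, or has a root in $\Pp^1$ in common with a nonzero $\Delta_{\theta_j}$ with $j<i$. By Lemma~\ref{heron}, once $\theta_1,\ldots,\theta_{i-1}$ are fixed, badness of $i$ is the vanishing at $\lambda(\theta_i)$ of a nonzero form of degree at most
$$
24+16(2s-1)\leq40s .
$$
By \eqref{Z2}, this occurs for a proportion at most $840s/t$ of the choices of $\theta_i$. So the proportion of tuples with at least $s$ bad indices is at most
$$
\binom{2s}{s}\Bigl(\frac{840s}{t}\Bigr)^s\ \leq\ \Bigl(\frac{3360s}{t}\Bigr)^s\ \leq\ q^{-1/2}.
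$$

Suppose that $\prod_i\Delta(\tau,\lambda(\theta_i))$ is a nonzero constant times a square. Then every root of the binary form $\prod_i\Delta_{\theta_i}$ has even multiplicity, including the point at infinity, because the form has even degree. The quartics with good indices have four simple roots each, and no two of them share a root. Each of these roots must therefore be a root of a quartic with a bad index. Those quartics are nonzero, so they have at most four roots each. Hence at least $s$ indices are bad.

Now expand:
$$
\sum_{\tau\in\F_q}\varphi(\tau)^{2s}
=f^{-2s}\sum_{\theta_1,\ldots,\theta_{2s}\in Z_2(\F_q)}\ \sum_{\tau\in\F_q}\chi\Bigl(\prod_i\Delta(\tau,\lambda(\theta_i))\Bigr).
$$
Tuples whose product is the zero polynomial contribute nothing. For at most $q^{-1/2}f^{2s}$ tuples, the product is a nonzero constant times a square, and we bound the inner sum by $q$. For all other tuples, Weil's bound gives at most $8s\sqrt q$. The total is at most $(8s+1)\sqrt q$. \qed

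\subsection{Proof of Theorem E}
Let $\mathcal A\subset\F_q$ be the set of $\tau$ such that $a_\tau$ is the output of a rational point of $Z_1$. Then $|\mathcal A|\leq m$. At most one point of $Z_1$ has an output not of the form $a_\tau$, and it accounts for $2f$ solutions. By Theorem D and Lemma~\ref{four}, the number of rational solutions is at most
$$
2f+\sum_{\tau\in\mathcal A}\ \sum_{\theta\in Z_2(\F_q)}\Bigl(1+\chi\bigl(\Delta(\tau,\lambda(\theta))\bigr)\Bigr)
\ \leq\ 2f+mf+f\sum_{\tau\in\mathcal A}|\varphi(\tau)| .
$$
By H\"older's inequality and Lemma~\ref{moment},
$$
\sum_{\tau\in\mathcal A}|\varphi(\tau)|\ \leq\ m\left(\frac{9s\sqrt q}{m}\right)^{1/(2s)}.
$$
Dividing by $D=2mf$ gives the theorem. \qed

\section{Further Questions}

\subsection{The exponent}
The exponent $2$ in Theorems A and B comes from the square root in Weil's bound. We do not claim that it is the true exponent. By Theorem D, solving $\Pi(m,t)$ over $\F_q$ produces a complete bipartite subgraph of the graph joining $\tau$ to $\lambda$ when $\Delta(\tau,\lambda)$ is a square. Bounding such subgraphs is analogous to the corresponding problem for Paley graphs. Is there any constant $C$ such that every Schubert problem with $D\geq2$ solutions can be solved over all fields with more than $D^C$ elements?

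\subsection{Grassmannians}
Our proof needs the steps $B$ and $V$ to exclude special positions of the $L_i$, and it does not apply to the Grassmannian problem obtained by remembering only one member of the flag. We do not know whether $q\geq D-1$ suffices for all Schubert problems on Grassmannians, or even for the lines in $\Pp^n$ meeting $2n-2$ subspaces of codimension two.

\begin{thebibliography}{SWY}

\bibitem[DE]{DE} H. Davenport and P. Erd\H os, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen {\bf 2} (1952), 252--265.

\bibitem[F1]{F1} W. Fulton, \emph{Introduction to Intersection Theory in Algebraic Geometry}, CBMS {\bf 54}, Amer. Math. Soc., 1984.

\bibitem[F2]{F2} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[HY]{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem[Ka]{Ka} A. A. Karatsuba, \emph{Distribution of values of Dirichlet characters on additive sequences}, Soviet Math. Dokl. {\bf 44} (1992), 145--148.

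\bibitem[Kl]{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. {\bf 28} (1974), 287--297.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

\bibitem[LN]{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge Univ. Press, 1997.

\bibitem[R]{R} E. Richmond, \emph{A multiplicative formula for structure constants in the cohomology of flag varieties}, Michigan Math. J. {\bf 61} (2012), 3--17.

\bibitem[S]{S} F. Sottile, \emph{Explicit enumerative geometry for the real Grassmannian of lines in projective space}, arXiv:alg-geom/9510017.

\bibitem[SWY]{SWY} F. Sottile, R. Williams and L. Ying, \emph{Galois groups of composed Schubert problems}, in Facets of Algebraic Geometry, Vol.~II, Cambridge Univ. Press, 2022.

\bibitem[V]{V} R. Vakil, \emph{Schubert induction}, Ann. of Math. {\bf 164} (2006), 489--512; arXiv:math/0302296.

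\end{thebibliography}

\end{document}
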